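\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\hh}{\mathfrak h}
\newcommand{\MM}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Noncommutative spatially periodic instantons:\\ Nahm transform and twisted monopoles}
\author{Claude}
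\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the Nahm correspondence between instantons on $\R\times T^3$ and singular monopoles on the dual torus to every Moyal deformation of the cylinder. Up to flat factors, finite energy instantons on the deformed cylinder correspond bijectively to monopoles with Dirac singularities for the Bogomolny equation twisted by a constant. Nothing is assumed about the limits of the instantons or the weights of the monopoles. Rational deformations give the correspondence for $\PU(N)$ instantons with 't~Hooft flux. Existence and uniqueness results follow.
\end{abstract}

\section{Introduction}

The Nahm transform of a spatially periodic instanton is a monopole whose singular points are balanced, like the zeroes and poles of an elliptic function. This paper extends the correspondence to unbalanced configurations. Three subjects are involved: the Nahm transform, twisted monopoles, and noncommutative instantons.

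\textbf{The Nahm transform.} Let $T$ be a flat three-torus and $T^*$ its dual. The transform from instantons on $\R\times T$ to singular monopoles on $T^*$ was studied by van Baal \cite{vB} and Charbonneau \cite{C}. Charbonneau and Hurtubise \cite[Section 5]{CH2} proved that it is a bijection when $T$ is the product of a circle and a two-torus and the flat limits of the instanton are generic. The singularities then have weights $(\pm1,0,\dots,0)$, and the proof goes through holomorphic data. Yoshino \cite{Y} constructed the direct transform of every finite energy instanton and showed that its singularities are of Dirac type. He also found the weights for irreducible instantons when $T$ is a product. For bundles with 't~Hooft flux, a transform on the four-torus was given by Gonz\'alez-Arroyo \cite{GA}, and its degeneration to the cylinder was examined numerically in \cite{GGPB}.

\textbf{Twisted monopoles.} The holomorphic data classifying singular monopoles in \cite{CH1} may have any slope, provided a constant central term is added to the Bogomolny equation. Only slope zero takes part in the correspondence of \cite{CH2}. Mochizuki \cite{M} treats the twisted equation on any flat three-torus, and classifies its solutions by polystable parabolic twisted difference modules on an elliptic curve. One would like to know which instantons these monopoles describe.

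\textbf{Noncommutative instantons.} Nekrasov and Schwarz \cite{NS} found that adding a constant to the ADHM equations produces instantons on a noncommutative $\R^4$; see also \cite{HN,MS}. Astashkevich, Nekrasov and Schwarz \cite{ANS} defined a Nahm transform on noncommutative four-tori and conjectured that it is bijective. Their work suggests that twisted monopoles should describe instantons on a noncommutative cylinder. We prove that they do.

\textbf{The present case.} Write $T^*=\R^3/\Lambda$ for any lattice $\Lambda$, so that $\Gamma=\R\times\Lambda$ is the character group of $\R\times T$. Let $\theta$ be any real skew form on $\R^4$, and put
\[
B=(\theta_{01}+\theta_{23},\ \theta_{02}+\theta_{31},\ \theta_{03}+\theta_{12}).
\]
Our constructions fit into the diagram
\begin{equation}\label{diagram}
\begin{array}{ccc}
(F,\nabla,\Phi)\text{ on }T^*&\overset{\text{Nahm}}{\longleftrightarrow}&(E,\nabla)\text{ over }A_\theta\\[3pt]
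\big\downarrow&&\big\downarrow\\[3pt]
(F,\hat\nabla)\text{ on }\R^4\text{ minus lines}&\overset{\text{reciprocity}}{\longleftrightarrow}&(\HH,p_0,\dots,p_3).
\end{array}
\end{equation}
Its entries, defined fully below, are as follows.
\begin{itemize}
\item $(F,\nabla,\Phi)$ solves $*F_\nabla=i(\nabla\Phi-B)$ and has finitely many Dirac singularities, of arbitrary weights.
\item $A_\theta$ is the algebra of functions on $\R\times T$ with all derivatives bounded, under the Moyal product defined by $\theta$. The pair $(E,\nabla)$ is a finitely generated projective module with an anti-self-dual connection of finite energy. It is not assumed to have limits at the ends.
\item $(F,\hat\nabla)$ is an ordinary instanton. The space $\HH$ consists of the $L^2$ sections of $E$, and $p_\mu=-i\nabla_\mu$. Both lower entries carry a projective action of $\Gamma$.
\end{itemize}

The main result, Theorem \ref{main}, is that \emph{for every $\Lambda$ and every $\theta$, the top arrow is a bijection between objects without flat factor}. The charge of $E$ is the rank of $F$. Moreover $E$ always has flat limits at $+\infty$ and $-\infty$, given by the positive and negative weights of $F$. For $\theta=0$, a product torus and generic limits, this is the Nahm correspondence of \cite{CH2}. Our concern is $\theta\neq0$. This case includes ordinary $\PU(N)$ instantons with arbitrary flux, and every pair of flat limits of the same rank occurs for some $\theta$.

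The map that inverts the transform is the classical one of \cite{CG,BvB}, which also appears in \cite{ANS}. The main difficulty is elsewhere. The asymptotic theory of \cite{MMR}, on which \cite{CH2,Y} rely, does not apply over $A_\theta$, where in general one cannot even restrict a module to a cross-section. We replace it by an exact relation between two positive densities, Equation \eqref{balance}. Formulas expressing the density of zero modes as a Laplacian are familiar from the ADHM construction. Here such a formula forces the singular set to be finite and of Dirac type.

Sections \ref{left} and \ref{right} set up the vertical arrows of \eqref{diagram}. Section \ref{bottom} proves the reciprocity theorem of the bottom row. Section \ref{top} constructs the two transforms of the top row and ends with the main theorem. Section \ref{moduli} gives applications. We treat moduli spaces as sets, and we do not construct a noncommutative counterpart of the holomorphic bundles of \cite{CH2}.

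\section{The left vertical arrow: twisted monopoles and instantons on $\R^4$}\label{left}

We first fix conventions. Points of the dual $\R^4$ are $k=(k_0,\xi)$, and $\xi$ also stands for $(0,\xi)$. Repeated Greek indices are summed from $0$ to $3$, and $\p^2$ is the sum of the pure second derivatives. A two-form $f$ is anti-self-dual (ASD) if $f_{01}+f_{23}$ and its cyclic permutations in $1,2,3$ vanish. Put $\vartheta(\xi)=\sum_j\theta_{j0}\xi_j$.

Let $e_0=1$, let $e_1,e_2,e_3$ be $i$ times the Pauli matrices, and let $\bar e_\mu=e_\mu^*$. A vector $y$ is identified with $y_\mu e_\mu$. We write $\tr$ for the trace over $\C^2$ and $\Tr$ for all other traces. For a $2\times2$ matrix $m$,
\begin{equation}\label{quat}
e_\mu\bar e_\nu e_\mu=-2e_\nu,\qquad \bar e_\mu me_\mu=e_\mu m\bar e_\mu=2\tr m,\qquad \tr e_\mu\bar e_\nu=2\delta_{\mu\nu},
\end{equation}
and $e_\mu\bar e_\nu-e_\nu\bar e_\mu$ is ASD.

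A \emph{quadruple} is a separable Hilbert space $\HH$ with symmetric operators $p_0,\dots,p_3$ on a common dense domain $\HH^1$, complete for the graph norm, such that $D=e_\mu\otimes p_\mu$ satisfies $\|Du\|^2=\sum\|p_\mu u\|^2$. For $p_\mu=-i\nabla_\mu$ with $\nabla$ ASD, this is the Weitzenb\"ock formula.

Let $Z\subset\R^3$ be discrete and $\Lambda$-periodic, and let $r=\min(1,\dist(\cdot,Z))$. A \emph{$\theta$-monopole} is a Hermitian bundle $F$ on $T^*\setminus(Z/\Lambda)$, with a unitary connection $\nabla$ and a self-adjoint endomorphism $\Phi$, such that
\begin{equation}\label{bog}
*F_\nabla=i(\nabla\Phi-B)
\end{equation}
and $|\Phi|=O(1/r)$. Isomorphisms need only be defined outside a finite set. On the pullback of $F$ to $\Omega=\R\times(\R^3\setminus Z)$, put
\[
\hat\nabla=\nabla+i\Phi\,dk_0+\tfrac i2\theta(k,dk),\qquad (W(\gamma)u)(k)=e^{-i\theta(\gamma,k)/2}u(k-\gamma)\quad(\gamma\in\Gamma).
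\]
Equation \eqref{bog} says that $\hat\nabla$ is ASD. The $W(\gamma)$ preserve $\hat\nabla$, and
\begin{equation}\label{weyl}
W(\gamma)W(\gamma')=e^{-i\theta(\gamma,\gamma')/2}W(\gamma+\gamma').
\end{equation}
Conversely, take an ASD connection of finite rank on $\Omega$, preserved by a continuous lift $W$ of the translations obeying \eqref{weyl}. Then $e^{i\theta(\gamma,k)/2}W(\gamma)$ is a true action preserving $\hat\nabla-\frac i2\theta(k,dk)$, and the quotient solves \eqref{bog}.

We say that $F$ has a \emph{flat factor} if $\hat\nabla$ has a non-zero parallel section. Such sections span a summand of $F$ on which $\Phi+\vartheta$ is parallel, so they exist only if $\vartheta=0$.

The operators $\hat p_\mu=-i\hat\nabla_\mu$, on the completion of $C_c^\infty(\Omega,F)$ in the graph norm, form a quadruple on $\hat\HH=L^2(\Omega,F)$. Write sections as
\[
u(k)=(2\pi)^{-1/2}\int e^{-ik_0(t-\vartheta(\xi)/2)}u(t,\xi)\,dt .
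\]
In this representation
\begin{equation}\label{trep}
W(a,0)=e^{iat},\quad k_0=-i\p_t,\quad \hat p_0=\Phi+\vartheta-t,\quad \hat p_j=-i\tilde\nabla_j,\qquad\tilde\nabla:=\nabla+\tfrac i2\theta(\xi,d\xi).
\end{equation}
So $\hat D$ is a direct integral of Dirac operators $\hat D(t)$ for the ordinary monopole $(\tilde\nabla,i(\Phi+\vartheta))$ on $\R^3\setminus Z$. Let $\hat P$ and $\hat P(t)$ be the projections onto $\ker\hat D^*$ and $\ker\hat D(t)^*$.

Near $z\in Z$, the total space of the Hopf fibration is a punctured ball in $\R^4$. Its flat metric is $(2r)^{-1}|d\xi|^2+2r\omega^2$, where $\omega$ is a connection form and $d(2r\omega)$ is ASD. Kronheimer's lift \cite{K1} is the ASD connection $\tilde\nabla+i(\Phi+\vartheta)2r\omega$. Mochizuki and Yoshino \cite[Theorem 1.1]{MY} prove that such a lift extends smoothly over the origin if and only if the Higgs field is $O(1/r)$. Our singularities are therefore of Dirac type. In particular $|F_{\hat\nabla}|=O(r^{-2})$, and the eigenvalues of $2r\Phi$ tend to integers $w_{z,i}$, the \emph{weights} at $z$.

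\begin{lemma}\label{coercive}
Put $\tilde t=t-\vartheta(\xi)$. If $F$ has no flat factor, then $\|u\|+\|\tilde tu\|\le C\|\hat\nabla u\|$ on $\hat\HH^1$.
\end{lemma}

\begin{proof}
Suppose that $\|\hat\nabla u_m\|/\|u_m\|\to0$ with $u_m\in C_c^\infty$. The translates of any large ball by $\Z\times\Lambda$ cover $\R^4$ with bounded multiplicity. After applying $W$ and rescaling, we may thus assume that $\|u_m\|=1$ and $\|\hat\nabla u_m\|\to0$ on that ball. By the Kato and Poincar\'e inequalities, $|u_m|$ tends to a non-zero constant there. Rellich's theorem gives a non-zero parallel section on the part of the ball lying in $\Omega$. The spaces of such sections are finite dimensional and decrease as the ball grows, so $F$ has a flat factor. This proves the bound on $\|u\|$.

Hardy's inequality on $\R^3$ gives $\|\Phi u\|\le C\|u/r\|\le C(\|\hat\nabla u\|+\|u\|)$. Since $\tilde t=\Phi-\hat p_0$, the other bound follows.
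\end{proof}

Let $\hat\rho(t,\xi)=\sum_a|\psi_a(\xi)|^2$, where $(\psi_a)$ is an orthonormal basis of $\ker\hat D(t)^*$.

\begin{lemma}\label{density}
For compact $K\subset\R^3$ we have $\sup_t\int_K\hat\rho(t,\xi)\,d\xi<\infty$, and $\hat\rho=O(1/r)$ on $K$ for $t$ in a bounded set. If $K\cap Z=\emptyset$, then $\int_K\hat\rho(t,\xi)\,d\xi\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
We work on a bounded neighbourhood of $K$, with constants independent of $t$. For $\psi\in\ker\hat D(t)^*$, the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\p^2|\psi|^2\ge(t^2-Cr^{-2})|\psi|^2 .
\end{equation}
The mean value inequality on balls of radius $r/2$ yields $|\psi|^2\le Cr^{-3}\|\psi\|^2$. Evaluation at a point has bounded rank, so $\hat\rho\le Cr^{-3}$. Also, $\hat\rho$ satisfies \eqref{weitz} weakly off $Z$.

Closer to $Z$ we lift, as in \cite{P,Fos}. Write the matrix with columns $(\psi,0)$ as $a_\mu e_\mu$. The Dirac equation says that $a=a_\mu dk_\mu$ is killed by the operators $d^+$ and $d^*$ of the connection $\tilde\nabla+i(\Phi+\vartheta-t)dk_0$. Replace $dk_0$ by $2r\omega$ in the form and in the connection. As $d(2r\omega)$ is ASD, the formulas for $d$ on sections and $d^+$ on one-forms are unchanged. The new form $a'$ has $|a'|^2=2r|a|^2$, so $L^2$ products of one-forms are preserved up to a constant. Hence $d^+a'=d^*a'=0$.

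Since $a'$ is $L^2$ and a point of $\R^4$ has zero capacity, these equations hold across the origin. The lifted curvature is $O(1+|t|)$. With $r_t=c/(1+|t|)$, the mean value inequality on balls of radius $r_t^{1/2}$ gives $|a'|^2\le Cr_t^{-2}\|\psi\|^2$. Thus $\hat\rho\le Cr_t^{-2}r^{-1}$ for $r\le r_t$.

The two pointwise bounds settle the case of bounded $t$. They also show that $\int_{r\le2Lr_t}\hat\rho\le C_L$ for each $L$. Fix $L$ large. For large $|t|$, let $f\ge0$ be a test function vanishing where $r\le Lr_t$. Then \eqref{weitz} gives
\[
\tfrac12t^2\int f\hat\rho\le\int|\p^2f|\,\hat\rho .
\]
We can take $f=1$ on $K\cap\{r\ge2Lr_t\}$ with the right side at most $Ct^2+C$, which proves the uniform bound. A fixed $f$ supported away from $Z$ proves the last assertion.
\end{proof}

\section{The right vertical arrow: noncommutative instantons and quadruples}\label{right}

\subsection{The algebra}

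Let $A=A_\theta$ consist of the series $a=\sum_{\lambda\in\Lambda}a_\lambda(t)U_\lambda$ with $\sup_{t,\lambda}(1+|\lambda|)^m|a_\lambda^{(j)}(t)|<\infty$ for all $m,j$. The relations are
\[
U_\lambda U_{\lambda'}=e^{i\theta(\lambda,\lambda')/2}U_{\lambda+\lambda'},\qquad U_\lambda f(t)=f(t+\vartheta(\lambda))U_\lambda,\qquad U_\lambda^*=U_{-\lambda},\qquad f^*=\bar f.
\]
This is the deformation of $C_b^\infty(\R\times T)$ in the sense of Rieffel \cite{R}. It has derivations $\p_0=d/dt$ and $\p_j$, with $\p_j(fU_\lambda)=i\lambda_jfU_\lambda$. For $\gamma=(a,\lambda)$ put $U_\gamma=e^{iat/2}U_\lambda e^{iat/2}$.

For a separable Hilbert space $\hh$, define $A(\hh)$ in the same way, with bounded operators on $\hh$ as coefficients. It acts on the left on $\LL(\hh)=L^2(\R,\ell^2(\Lambda)\otimes\hh)$, whose elements we write as $u=\sum U_\lambda u_\lambda(t)$. We call $u_\lambda$ the \emph{modes} of $u$, and $u(t)=(u_\lambda(t))_\lambda$ its \emph{slices}. The operators $W(\gamma)u=uU_\gamma$ satisfy \eqref{weyl}.

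A scalar function of $t$, used as an operator on $\LL(\hh)$, acts on the \emph{right}, that is by $u(t)\mapsto f(t)u(t)$. Left multiplication by $t$ is written $t_L$. An element $a\in A(\hh)$ acts on each slice separately, with matrix entries $a_{\lambda'-\lambda}(t-\vartheta(\lambda'))$ up to phases. It is therefore bounded on the usual Sobolev spaces of all integer orders.

\begin{lemma}\label{smooth}
$A(\hh)$ is the algebra of bounded operators on $\LL(\hh)$ that commute with $W$ and whose iterated commutators with the $\p_\mu$ are bounded. In particular it is closed under holomorphic functional calculus.
\end{lemma}

\begin{proof}
Expand such an operator in a Fourier series for conjugation by the translations of $T$. Its components, and their iterated commutators with $\p_0$, decay rapidly. The $\lambda$th component times $U_{-\lambda}$ preserves each mode and commutes with $W$, so it is determined by its action on the zero mode. There it commutes with all $e^{iat}$, so it is multiplication by a function $a_\lambda(t)$. The converse is clear.
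\end{proof}

\subsection{Instantons}

Consider a module $E=\Pi A^N$, where $\Pi\in M_N(A)$ is a self-adjoint projection. A unitary connection is $\nabla_\mu=\Pi\p_\mu+ia_\mu$ with $a_\mu=a_\mu^*\in\Pi M_N(A)\Pi$. We call $(E,\nabla)$ an \emph{instanton} if $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ is ASD and the \emph{charge}
\[
\kappa=\frac{\|F_\nabla\|^2}{8\pi^2},\qquad \|F_\nabla\|^2=\vol(T)\sum_{\mu<\nu}\sum_\lambda\int|(F_{\mu\nu})_\lambda(t)|^2dt,
\]
is finite. Here matrices carry the Hilbert--Schmidt norm. For $\theta=0$ every ordinary finite energy instanton is of this form. Indeed, Uhlenbeck's estimates \cite{U} bound its curvature with all derivatives, and a uniform partition of unity then embeds the bundle in a trivial one with bounded derivatives.

A \emph{flat factor} is a non-zero $s\in E$ with $\nabla_\mu s=ik_\mu s$ for some $k\in\R^4$. Then $s^*s$ is constant, and $sA$ splits off as a flat summand. At most $N$ such summands can be split off, since an invariant mean of $a_0(t)$ defines a positive trace on $A$.

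Write $a\equiv0$ at $+\infty$ if every coefficient of $a$ tends to zero as $t\to+\infty$. Such elements form an ideal, which is preserved by the $\p_\mu$. We say that $E$ has \emph{limit} $\DD^+=[z_1]+\dots+[z_n]$, a formal sum of points of $T^*$, if there are $s_1,\dots,s_n\in E$ with
\begin{equation}\label{limit}
s_a^*s_b\equiv\delta_{ab},\qquad \sum s_as_a^*\equiv\Pi,\qquad \nabla_\mu s_a\equiv i(0,z_a)_\mu s_a\qquad\text{at }+\infty.
\end{equation}
The limit $\DD^-$ at $-\infty$ is defined in the same way. Limits are unique. Given two systems $s_a,s'_b$, multiply them by suitable $U_\lambda$ so that congruent points $z$ become equal. Differentiation shows that $(s_a^*s'_b)$ is asymptotically a unitary matrix function of $t$, block diagonal with respect to the points $z$.

Let $\HH=\Pi\LL(\C^N)$, with Sobolev spaces $\HH^m$. The $p_\mu=-i\nabla_\mu$ form a quadruple, and
\begin{equation}\label{cov}
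W(\gamma)p_\mu W(\gamma)^*=p_\mu-\gamma_\mu,\qquad [p_0,f(t)]=-if'(t),\qquad[p_j,f(t)]=0 .
\end{equation}
Adding the connection $(1-\Pi)\p$ on the complement extends $\nabla_\mu$ to an operator $\p_\mu+b_\mu$ with $b_\mu\in M_N(A)$. Hence each $p_\mu$ is essentially self-adjoint. Moreover $\Delta_k=\sum(p_\mu-k_\mu)^2$ differs from $-\p^2$ by a first order operator. With $D_k=e_\mu\otimes(p_\mu-k_\mu)$, we have
\begin{equation}\label{DD}
D_k^*D_k=\Delta_k,\qquad D_kD_k^*=\Delta_k+\phi,\qquad \phi=2\sum_{j=1}^3e_j\otimes F_{0j}.
\end{equation}
Note that $\tr\phi=0$ and $\|\phi\|^2=4\|F_\nabla\|^2$.

An operator has \emph{order} $j$ if it is bounded from $\HH^m$ to $\HH^{m-j}$ for all $m\in\Z$. By elliptic bootstrapping, the resolvents of $\Delta_k$ and $\Delta_k+\phi$ have order $-2$. So do their iterated commutators with the $p_\mu$, because $[p_\mu,\Delta_k]$ is a differential operator of first order.

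\begin{lemma}\label{traces}
Let $f\in C_c^\infty(\R)$ and let $K$ have order $-6$. Then $fK$ is of trace class and $|\Tr fK|\le C_K\|f\|_{L^1}$. If the first and second commutators of $K$ with the $p_\mu$ also have order $-6$, then
\[
\Tr f[p_\mu,[p_\mu,K]]=-\Tr f''K .
\]
\end{lemma}

\begin{proof}
On a compact part of a four-manifold, the inclusion $H^6\subset L^2$ is of trace class. The operator $|f|^{1/2}(1-\p^2)^{-3/2}$ has squared Hilbert--Schmidt norm $C\|f\|_{L^1}$, which gives the bound. If $K'$ and $[p_\mu,K']$ are both of trace class, then $\Tr[p_\mu,K']=0$, as one sees by compressing to bounded spectral subspaces of $p_\mu$. Apply this twice, using \eqref{cov}.
\end{proof}

Put $q_k(u)=\sum\|(p_\mu-k_\mu)u\|^2$. Since $\Pi$ and $a_0$ are self-adjoint on each slice, Kato's inequality holds in the form
\begin{equation}\label{kato}
\bigl|\,\|u(t)\|-\|u(0)\|\,\bigr|\le|t|^{1/2}q_k(u)^{1/2}.
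\end{equation}

\begin{lemma}\label{slice}
If $E$ has no flat factor, then $\|u(0)\|^2\le Cq_k(u)$ for $u\in\HH^1$, locally uniformly in $k$.
\end{lemma}

\begin{proof}
Otherwise there are $k_m\to k$ and $u_m$ with $\|u_m(0)\|=1$ and $q_{k_m}(u_m)\to0$. By \eqref{kato}, $\|u_m(t)\|\to1$ locally uniformly, so the $u_m$ are locally bounded in $H^1$. A subsequence converges locally in $L^2$ to some $s$ with $\|s(t)\|=1$ and $\p_\mu s=(ik_\mu-b_\mu)s$. All derivatives of $s$ then have bounded slices. So $s\in E$ is a flat factor.
\end{proof}

\section{The bottom horizontal arrow: reciprocity}\label{bottom}

In this section $(\HH,p)$ is any quadruple, and $\HH^{-1}$ is the dual of $\HH^1$. Define $q_k$, $D_k$ and $\Delta_k=D_k^*D_k\colon\HH^1\to\HH^{-1}$ as above. The \emph{gap}
\[
\alpha(k)=\inf\{q_k(u)^{1/2}:\|u\|=1\}
\]
is $1$-Lipschitz. Let $\Sigma$ be its zero set and $\Omega=\R^4\setminus\Sigma$. Let $P_k$ be the projection onto $\ker D_k^*$. For $\eps>0$ put
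\[
G_k^\eps=(\Delta_k+\eps^2)^{-1},\qquad Q^\eps_k=1-D_kG^\eps_kD_k^*=\eps^2(D_kD_k^*+\eps^2)^{-1},\qquad M_k^\eps=\pi^{-2}G_k^\eps(\tr Q_k^\eps)G_k^\eps .
\]
On $\Omega$ we also allow $\eps=0$, with $Q_k^0=P_k$, and then omit the superscript.

\subsection{A resolution of the identity}

Abbreviate $p'_\mu=p_\mu-k_\mu$. We have $\p_\mu G^\eps=2G^\eps p'_\mu G^\eps$ and $\tr Q^\eps=2-2p'_\mu G^\eps p'_\mu$. Therefore
\begin{equation}\label{super}
-\p_k^2G^\eps=8G^\eps(1-p'_\mu G^\eps p'_\mu)G^\eps=4\pi^2M^\eps\ge0 .
\end{equation}
Let $\MM^\eps$ be the operator valued measure $M^\eps_kdk$, and put $\MM_u^\eps=\langle u,\MM^\eps u\rangle$.

\begin{lemma}\label{povm}
We have $\MM^\eps(\R^4)=1$ and, for $u\in\HH^1$,
\begin{equation}\label{tail}
\MM^\eps_u\{|k|>R\}\le CR^{-2}\bigl(q_0(u)+\eps^2\|u\|^2\bigr).
\end{equation}
As $\eps\downarrow0$, $\MM^\eps$ converges weakly to a measure $\MM$ of total mass $1$, equal to $M_kdk$ on $\Omega$. For every $k$, $\langle u,G_k^\eps u\rangle$ increases to $\int|k-l|^{-2}d\MM_u(l)$.
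\end{lemma}

\begin{proof}
Let $u\in\HH^1$ be a unit vector, $f(k)=\langle u,G_k^\eps u\rangle$ and $n=k/|k|$. From $|k|u=n_\mu p_\mu u-n_\mu p'_\mu u$ we get
\[
|k|f(k)^{1/2}\le\|(G_k^\eps)^{1/2}n_\mu p_\mu u\|+1 .
\]
This shows first that $G^\eps_k\to0$ strongly as $k\to\infty$, and then that $\limsup|k|^2f\le1$. On the other hand $f(k)\ge(q_k(u)+\eps^2)^{-1}$. By Jensen's inequality, the mean of $f$ on $|k|=R$ is at least $(R^2+a)^{-1}$, where $a=q_0(u)+\eps^2$.

Since $f$ is superharmonic and tends to zero, \eqref{super} makes it the potential $\int|k-l|^{-2}d\MM^\eps_u(l)$. Its mean on $|k|=R$ is then $\int\max(R,|l|)^{-2}d\MM_u^\eps$. So $\MM^\eps_u$ has mass one and $\int(1-R^2/|l|^2)_+d\MM^\eps_u\le a/R^2$, which gives \eqref{tail}.

By Fatou's lemma and density, the statements about mass and potential extend to all $u\in\HH$, and the family $(\MM^\eps_u)_{\eps\le1}$ is tight. The potential of any weak limit agrees almost everywhere with the increasing limit of the potentials. Both are superharmonic, so they agree everywhere. This determines the weak limit, and polarisation defines $\MM$.
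\end{proof}

\subsection{From a quadruple to an instanton, and back}

Over $\Omega$ the spaces $\ker D_k^*$ form a smooth Hilbert bundle, with connection $\hat\nabla=Pd$. From $P\p_\mu P=Pe_\mu GD^*$, its curvature is
\begin{equation}\label{curv}
PG(e_\mu\bar e_\nu-e_\nu\bar e_\mu)P .
\end{equation}
This is ASD, with components of norm at most $2\alpha^{-2}$.

Let $\KK$ be the space of $L^2$ functions $\psi\colon\Omega\to M_2(\C)\otimes\HH$ with $P\psi=\psi$ and $(\hat\nabla_\mu\psi)e_\mu=0$. They are smooth by ellipticity. The symplectic form of $\C^2$ conjugates the transpose of $e_\mu$ to $\bar e_\mu$. It therefore identifies $\KK$ with the $L^2$ kernel of the operator $\hat D^*$ of $\hat\nabla$. For $u\in\HH$ put
\[
(Vu)(k)=\pi^{-1}P_k(1\otimes G_ku).
\]
As $G_k$ has dense range, \emph{the columns of the $(Vu)(k)$ span a dense subspace of $\ker D_k^*$}.

\begin{theorem}\label{recip}
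Suppose that $\Sigma$ is a locally finite union of lines, possibly empty, and that $\MM(\Sigma)=0$. Then $V\colon\HH\to\KK$ is unitary. If $u\in\HH^1$, $\psi\in\KK$ and $|k|\psi\in L^2$, then
\begin{equation}\label{inter}
\langle k_\mu\psi,Vu\rangle=\langle\psi,Vp_\mu u\rangle .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Isometry.} We have $\|Vu(k)\|^2=\langle u,M_ku\rangle$, so $\|Vu\|=\|u\|$. Moreover
\[
\pi\hat\nabla_\mu Vu=P\bigl((e_\mu\bar e_\nu+2\delta_{\mu\nu})\otimes Gp'_\nu Gu\bigr),
\]
so $Vu\in\KK$ by \eqref{quat}.

\emph{Cut-offs.} Lines have zero capacity in $\R^4$. So there are $\zeta_m\in C_c^\infty(\Omega,[0,1])$, eventually equal to one on each compact subset of $\Omega$, with $(1+|l|)^{-1}d\zeta_m(l)$ bounded in $L^2$. For every $f\in L^2$ we then have
\begin{equation}\label{cut}
\int|f|\,|d\zeta_m|\,(1+|l|)^{-1}dl\to0 .
\end{equation}

\emph{Surjectivity.} Let $\psi\in\KK$ and $v(l)=G_l\tr\psi(l)$. Differentiating $D_l^*\psi=0$ gives $(1-P)\p_\mu\psi=D_lG_l\bar e_\mu\psi$. By \eqref{quat},
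\begin{equation}\label{free}
(\p_\mu\psi)e_\mu=2D_lv .
\end{equation}
Fix $k\in\Omega$ and put $y=l-k$. We have $e_\mu\p_\mu(\bar y|y|^{-4})=2\pi^2\delta_k$ and $P_kD_l=-P_ky$. Multiply \eqref{free} on the right by $\zeta_m\bar y|y|^{-4}$, integrate by parts, and apply $P_k$. Using \eqref{cut}, we obtain
\[
\pi^2\psi(k)=\lim P_k\int\zeta_mv\,|y|^{-2}dl .
\]
Next, $\Delta_k=\Delta_l+2y_\mu(p_\mu-l_\mu)+|y|^2$. Together with \eqref{free}, this gives the identity in $\HH^{-1}$
\[
\frac{\Delta_kv}{|y|^2}-v=\frac{\tr\psi+\frac12\tr\bigl((\p_\nu\psi)e_\nu\bar y\bigr)}{|y|^2}=\frac12\p_\nu\tr\frac{\psi e_\nu\bar y}{|y|^2}.
\]
Apply $G_k$ and integrate against $\zeta_m$. The right side contributes $o(1)$ by \eqref{cut}, while $\int\zeta_mv=\pi V^*(\zeta_m\psi)$. Hence $\int\zeta_mv|y|^{-2}\to\pi G_kV^*\psi$, and so $\psi=VV^*\psi$.

\emph{The operators $p_\mu$.} Fix $\mu$ and put $f(k)=P_k(e_\mu\otimes u)$, a bounded section. By \eqref{quat},
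\[
(\hat\nabla_\nu f)\bar e_\nu=4PGp'_\mu u=4\pi(Vp_\mu u-k_\mu Vu).
\]
Pair with $\zeta_m\psi$, integrate by parts, and apply \eqref{cut} to $(1+|k|)\psi$. This gives \eqref{inter}.
\end{proof}

\section{The top horizontal arrow: the two Nahm transforms}\label{top}

\subsection{From $E$ to $F$: the index}

Let $E$ be an instanton of charge $\kappa$, and apply the notation of Section \ref{bottom} to its quadruple. We count zero modes with a mass regulator, in the manner of \cite{BCL}. Put
\begin{equation}\label{S}
S_k^\eps=\tr Q^\eps-2\eps^2G^\eps=[p_\mu,[p_\mu,G^\eps]]=G^\eps\tr(\phi Q^\eps\phi)G^\eps .
\end{equation}
The second expression comes from $\tr Q^\eps=2-2p'_\mu G^\eps p'_\mu$. The third comes from \eqref{DD}, the resolvent identity used twice, and $\tr\phi=0$. Both $S^\eps$ and $M^\eps$ are positive and of order $-6$.

\begin{proposition}\label{index}
For all $k$ and $\eps>0$ we have $\Tr S_k^\eps=\kappa$. For $f\in C_c^\infty(\R)$, $\Tr fS^\eps_k\to\Tr fP_k$ as $\eps\to0$. Finally $\dim\ker D_k^*\le\kappa$, with equality if $\alpha(k)>0$.
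\end{proposition}

\begin{proof}
We have $\Tr S^\eps=\|K_\eps\|_{HS}^2$, where $K_\eps=(Q^\eps)^{1/2}\phi G^\eps$. Extend the connection to $A^N$ as in Section \ref{right}, extend $\phi$ by zero, and let $G_\circ=(\eps^2-\p^2)^{-1}$. As $\eps\to\infty$,
\[
G^\eps=G_\circ(1+O(\eps^{-1})),\qquad Q^\eps=\eps^2G_\circ^{1/2}(1+O(\eps^{-1}))G_\circ^{1/2}.
\]
So $\Tr S^\eps=(1+o(1))\eps^2\|G_\circ^{1/2}\phi G_\circ\|_{HS}^2$. After Fourier transformation, $\phi$ acts by a twisted convolution on $\Gamma$, and the twisting phases do not affect this norm. Thus $\Tr S^\eps$ is finite for large $\eps$, and dominated convergence gives
\[
\lim_{\eps\to\infty}\Tr S^\eps=\frac{\|\phi\|^2}{(2\pi)^4}\int_{\R^4}\frac{dl}{(1+|l|^2)^3}=\frac{\|\phi\|^2}{32\pi^2}=\kappa .
\]

Take cut-offs $f_L(t)=f_1(t/L)$ increasing to one. By \eqref{S} and Lemma \ref{traces}, the second divided difference of $\Tr f_LS^\eps$ in the variable $\eps^2$ is $-\Tr f_L''G^{\eps_1}G^{\eps_2}G^{\eps_3}=O(1/L)$. So $\Tr S^\eps$ is finite for all $\eps$ and affine in $\eps^2$. It is therefore equal to $\kappa$.

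For $\eps\le1$ and $x\ge0$ write
\[
\frac{\eps^2}{x+\eps^2}=\frac{\eps^2}{x+1}+\frac{\eps^2(1-\eps^2)}{(x+1)^2}+h_\eps(x).
\]
Here $0\le h_\eps\le(x+1)^{-3}$, and $h_\eps$ tends to the indicator function of $\{0\}$. Insert this in the first expression of \eqref{S}. By the resolvent identity, the first two terms contribute $O(\eps^2)$ times fixed operators of order $-6$. By dominated convergence, the contribution of the last term to $\Tr fS^\eps$ tends to $\Tr fP$, since $\ker\Delta_k=0$ by \eqref{kato}. It follows that $\Tr P\le\kappa$.

Suppose that $\alpha(k)>0$. Then $K_\eps=(Q^\eps/Q^1)^{1/2}K_1(\Delta_k+1)G^\eps$, and the self-adjoint factors on either side of $K_1$ are uniformly bounded and converge strongly. So $S^\eps\to\tr P$ in trace norm, and $\Tr P=\kappa$.
\end{proof}

\subsection{From $E$ to $F$: the singularities}

For a bounded function $b(\xi)$, the operator $\MM^\eps(b)$ commutes with $e^{iat}$ by \eqref{cov}, so it acts slice by slice. For $f\in C^\infty_c(\R)$ and $b\in C_c(\R^3)$ put
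\[
\rho^\eps(f\otimes b)=\int f(t)\Tr\bigl(\MM^\eps(b)(t)\bigr)dt=2\pi\int b(\xi)\Tr(fM^\eps_\xi)\,d\xi .
\]
To check the second equality it is enough to take $f=\chi^2$. One expands $\chi M^\eps_\xi\chi$ in eigenvectors and uses Plancherel's theorem in $k_0$, since $M^\eps_{(k_0,\xi)}=e^{ik_0t}M^\eps_\xi e^{-ik_0t}$. Define $\rho$ by the first expression, with $\MM$ in place of $\MM^\eps$.

\begin{lemma}\label{rho}
The measures $\rho^\eps$ on $\R\times\R^3$ converge vaguely to $\rho$, and $\sup_\tau\rho([\tau,\tau+1]\times K)<\infty$ for compact $K$. For test functions $f$ and $b$,
\begin{equation}\label{balance}
2\pi\rho(f''\otimes b)=\int(\p^2b)(\xi)\Tr(fP_\xi)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\eps\le1$, with $\MM^0=\MM$, and let $b\ge0$. Extend $\MM^\eps$ by zero to $\LL(\C^N)$. Let $m_\lambda(b;t)$ be the trace of the $\lambda$th diagonal $N\times N$ block of $\MM^\eps(b)(t)$. Apply Lemma \ref{povm} to the vectors $\Pi v\chi$, with $v$ a basis vector of $\C^N$ and $\chi$ a translate of a fixed bump function. For every unit interval $I$ we get
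\[
\int_Im_0(1_{|\xi|\ge R};t)\,dt\le C(1+R)^{-2}.
\]
By \eqref{cov}, $m_\lambda(b;t)=m_0(b(\cdot+\lambda);t-\vartheta(\lambda))$. Group the $\lambda$ with $|\lambda|\ge R$ according to the integer part $j$ of $\vartheta(\lambda)$. For compactly supported $b$, the sum of the functions $b(\cdot+\lambda)$ in one group is uniformly bounded, and is supported in $|\xi|\ge c(R+|j|)-C$. Hence
\[
\sum_{|\lambda|\ge R}\int_Im_\lambda(b;t)\,dt\le C\sum_{j\in\Z}(1+R+|j|)^{-2}\le\frac C{1+R},
\]
uniformly in $\eps$ and $I$. Each single block converges weakly as $\eps\to0$, so the first two assertions follow.

By \eqref{super} and \eqref{S}, $-\p_k^2S^\eps=4\pi^2[p_\mu,[p_\mu,M^\eps]]$. The trace $\Tr fS^\eps_k$ does not depend on $k_0$, so Lemma \ref{traces} gives $\p_\xi^2\Tr fS^\eps=4\pi^2\Tr f''M^\eps$. Integrate against $b$ and let $\eps\to0$, using Proposition \ref{index} and $|\Tr fS^\eps|\le\kappa\sup|f|$.
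\end{proof}

The gap $\alpha$ is $\Gamma$-periodic, so $\Sigma=\R\times Z$ for a closed periodic set $Z$. The next result is the main estimate of the paper.

\begin{theorem}\label{gap}
The set $Z$ is discrete, and $\alpha\ge c\min(1,\dist(\xi,Z))$ for some $c>0$.
\end{theorem}

\begin{proof}
\emph{A potential.} Fix an even function $\chi\in C_c^\infty(-1,1)$, non-increasing on $[0,1)$, with $\int\chi^2=1$. Put $\eta(t)=\int_{-\infty}^t\chi^2$. Monotonicity gives $\eta(1-\eta)\le\chi^2$. Write $\chi_\tau,\eta_\tau$ for the translates by $\tau$, and set
\[
\rho_\tau(b)=\rho(\chi_\tau^2\otimes b),\qquad m(\tau,\xi)=\Tr\eta_\tau P_\xi .
\]
Then $0\le m\le\kappa$, $\p_\tau m=-\Tr\chi_\tau^2P_\xi$, and $m\to0$ as $\tau\to+\infty$. By \eqref{balance}, the quantity $2\pi\p_\tau\rho_\tau(b)+\int m\,\p^2b$ does not depend on $\tau$. It vanishes because $\rho_\tau(b)$ is bounded. Thus
\begin{equation}\label{flow}
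2\pi(\rho_\tau-\rho_0)=-\p_\xi^2\int_0^\tau m\,d\tau' .
\end{equation}

Choose a radial $h\in C_c^\infty(\R^3)$ with $h\ge0$, $h(0)>0$ and $\int h=1$. Let $g$ be the Newtonian potential with $-\p^2g=\delta_0-h$. It is non-negative and compactly supported, and $g-1/(4\pi|\xi|)$ is smooth. Define
\begin{equation}\label{U}
\UU(\tau,\xi)=2\pi g*\rho_0(\xi)+\int_0^\tau(m-h*m)(\tau',\xi)\,d\tau' .
\end{equation}
We discard a null set of $\xi$. By \eqref{flow}, we may then assume that $\UU(\tau,\xi)$ is finite and equals $2\pi g*\rho_\tau(\xi)$ for all rational $\tau$. In particular $\UU\ge0$.

\emph{The potential controls the Green operator.} We have $\langle\chi_\tau v,M^\eps_l\chi_\tau v\rangle\le\|v\|^2\Tr\chi_\tau^2M_l^\eps$. In the limit, $2\pi\MM_{\chi_\tau v}\le\|v\|^2dl_0\otimes\rho_\tau$. Split the potential in Lemma \ref{povm} into the part over a fixed thin tube around $\R\times\{\xi\}$ and the rest. Integrating the first part in $l_0$ gives $\chi_\tau G^\eps_\xi\chi_\tau\le C(1+g*\rho_\tau(\xi))$ for all $\eps$. Hence
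\begin{equation}\label{local}
\|\chi_\tau u\|^2\le C(1+\UU(\tau,\xi))\,q_\xi(u)\qquad(u\in\HH^1),
\end{equation}
first for rational $\tau$, and then for all $\tau$ by continuity.

\emph{The potential stays bounded.} For $\psi\in\ker D_\xi^*$ we have $|\langle\eta_\tau\psi,D_\xi u\rangle|=|\langle\chi_\tau\psi,\chi_\tau u\rangle|$. As $1-P_\xi$ projects onto the closure of the range of $D_\xi$, \eqref{local} gives
\[
\|(1-P_\xi)\eta_\tau\psi\|^2\le C(1+\UU)\|\chi_\tau\psi\|^2 .
\]
Since $P_\xi$ has finite rank, $\|P_\xi1_{t>\tau-1}\|\le\frac12$ for $\tau\ge\tau_0(\xi)$. For such $\tau$ the left side is at least $\frac34\|\eta_\tau\psi\|^2$. Sum over an orthonormal basis and use $\eta\le\eta^2+\chi^2$ to get
\begin{equation}\label{ode}
m\le-C(1+\UU)\,\p_\tau m .
\end{equation}
By \eqref{U}, $\p_\tau\UU\le m$. So $\log(1+\UU)+Cm$ is non-increasing for $\tau\ge\tau_0$, and $\UU(\cdot,\xi)$ is bounded on $[0,\infty)$. By \eqref{ode}, $I_+(\xi)=\int_0^\infty m\,d\tau$ is then finite.

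Since $\UU\ge0$, \eqref{U} now shows that $h*I_+$ is finite almost everywhere. Therefore $I_+$ is locally integrable and $h*I_+$ is locally bounded. By \eqref{flow}, $\rho_\tau$ converges as $\tau\to+\infty$ to a locally finite measure $\rho_+$, and almost everywhere
\begin{equation}\label{Iplus}
\sup_{\tau\ge0}\UU(\tau,\cdot)\le 2\pi g*\rho_0+I_+=2\pi g*\rho_++h*I_+ .
\end{equation}
The same argument with $1-\eta$ gives a limit $\rho_-$ at $-\infty$. Put $\nu=\rho_++\rho_-$. For almost every $\xi$ in a given ball, and all $\tau\in\R$, we conclude that
\[
\|\chi_\tau u\|^2\le\Xi(\xi)\,q_\xi(u),\qquad\Xi=C(1+g*\nu)\ge1 .
\]

\emph{A lower bound for the gap.} Suppose that $u$ is supported in a $t$-interval of length $L\ge1$. Integration in $\tau$ gives $\|u\|^2\le3L\Xi\,q_\xi(u)$. Take a partition of unity $\sum\zeta_j(t)^2=1$ with supports of length $L$ and $\sum\zeta_j'^2\le CL^{-2}$. For any $u\in\HH^1$ we have $\sum q_\xi(\zeta_ju)=q_\xi(u)+\sum\|\zeta_j'u\|^2$, whence
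\[
\|u\|^2\le3L\Xi\bigl(q_\xi(u)+CL^{-2}\|u\|^2\bigr).
\]
Choosing $L=6C\Xi$ shows that $1/\alpha\le C(1+g*\nu)$ almost everywhere in the ball.

\emph{Conclusion.} Let $\xi$ lie in a fixed compact set, and suppose that $\alpha(\xi)\le a$ with $a>0$ small. Then $\alpha\le2a$ on the ball $\mathbb B(\xi,a)$. Averaging the last inequality over this ball gives, for any $L\ge1$,
\[
\frac1{2a}\le C\Bigl(1+\frac{\nu(\mathbb B(\xi,La))}a+\frac1{La}\Bigr).
\]
Fix $L$ large. It follows that $\nu(\mathbb B(\xi,La))\ge c_0>0$ for all small $a\ge\alpha(\xi)$. Each $z\in Z$ in the compact set is thus an atom of $\nu$ of mass at least $c_0$, and so $Z$ is discrete.

A small punctured neighbourhood of $z$ has mass less than $c_0$. For $\xi\ne z$ close to $z$ we have $0<\alpha(\xi)\le|\xi-z|$, so the ball $\mathbb B(\xi,L\alpha(\xi))$ must contain $z$. That is, $\alpha(\xi)\ge|\xi-z|/L$. Periodicity and continuity of $\alpha$ finish the proof.
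\end{proof}

\begin{proposition}\label{direct}
The bundle $\ker D_k^*$ over $\Omega$ comes from a $\theta$-monopole $F$ of rank $\kappa$ without flat factor, and $\Phi+\vartheta=P_\xi tP_\xi$. If $E$ has no flat factor, then $\MM(\Sigma)=0$.
\end{proposition}

We call $F$ the \emph{Nahm transform} of $E$.

\begin{proof}
By \eqref{cov}, $W(\gamma)$ maps $\ker D_k^*$ to $\ker D^*_{k+\gamma}$ and preserves $\hat\nabla$. Section \ref{left} and Proposition \ref{index} give a solution of \eqref{bog} of rank $\kappa$. By \eqref{curv} and Theorem \ref{gap}, $|\nabla\Phi|=O(r^{-2})$. Radial integration gives $|\Phi|=O(1/r)$.

The finite rank projection $e^{iat}P_\xi e^{-iat}$ is smooth in $a$, so the range of $P_\xi$ lies in the domain of $t$. Applying $\hat\nabla_0$ to the invariant sections $e^{ik_0t}\psi$, and comparing with \eqref{trep}, gives the formula for $\Phi$.

Let $s$ be a parallel section. Its pointwise product with $Vu$ is an $L^2$ solution of the free Dirac equation on $\Omega$. Lines have zero capacity, so this product is a solution on $\R^4$, and it vanishes. Since the $Vu$ span the fibres, $s=0$.

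Suppose that $E$ has no flat factor, and let $v\in\HH$ have compact support in $t$. Lemma \ref{slice} and \eqref{kato} give $|\langle v,u\rangle|^2\le C_vq_k(u)$, so $\langle v,G^\eps_kv\rangle\le C_v$ locally uniformly in $k$. Thus $\MM_v$ has a locally bounded potential, and gives no mass to lines. Such $v$ are dense.
\end{proof}

\subsection{From $F$ to $E$: the inverse transform}

Let $F$ be a $\theta$-monopole without flat factor. We write $x\in\R^4$ for the parameter of its quadruple $\hat p$. Since $\hat p-x=e^{ik\cdot x}\hat pe^{-ik\cdot x}$, Lemma \ref{coercive} shows that the gap is positive for all $x$. In particular $\hat P_x=e^{ik\cdot x}\hat Pe^{-ik\cdot x}$ is smooth in norm, and $\hat G$ and the $\hat G(t)$ are uniformly bounded.

\begin{proposition}\label{inverse}
The space $\ker\hat D^*$, with the action $W$ and the operators $p_\mu=\hat Pk_\mu\hat P$ on $\{\psi:|k|\psi\in L^2\}$, is the quadruple of an instanton. Its curvature satisfies $\|t_LF_{\mu\nu}t_L\|<\infty$.
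\end{proposition}

We call this instanton the \emph{inverse transform} of $F$.

\begin{proof}
\emph{An infinite projection.} Choose $\beta\in C_c^\infty(\R^3,[0,1])$ with $\sum_\lambda\beta(\xi+\lambda)^2=1$, equal to one near one representative of each point of $Z/\Lambda$. Let $\hh$ be the space of $L^2$ sections of $\C^2\otimes F$ over a ball containing the support of $\beta$. Using \eqref{trep}, define $j\colon\LL(\hh)\to\C^2\otimes\hat\HH$ by $j(W(\lambda)u)=W(\lambda)\beta u$ for $u$ in the zero mode. Then $j$ commutes with $W$, and
\begin{equation}\label{j}
jj^*=1,\qquad k_\mu j=j(-i\p_\mu+\xi_\mu),\qquad\tilde tj=j(t_L-\vartheta(\xi)).
\end{equation}
Here $\xi_0=0$ and the $\xi_j$ act on $\hh$. The last identity holds on the zero mode, and hence everywhere because $\tilde t$ and $t_L$ commute with $W$.

By \eqref{j} and Lemma \ref{smooth}, the projection $\tPi=j^*\hat Pj$ lies in $A(\hh)$. Its coefficients satisfy
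\begin{equation}\label{coef}
\sum_\lambda\tPi_\lambda(t)\tPi_\lambda(t)^*=\tPi_0(t)=\beta\hat P(t)\beta ,
\end{equation}
and $\Tr\tPi_0(t)\le C$ by Lemma \ref{density}.

\emph{A finite projection.} For small $\eps>0$ and $m\in\Z$, let $J_m$ be the spectral projection of $\tPi_0(m\eps)$ for $[\eps,\infty)$. Its rank is at most $C/\eps$. So $J_m=\iota_m\iota_m^*$ for partial isometries $\iota_m\colon\C^{N'}\to\hh$, with $N'$ independent of $m$. Take translates $\zeta_m(t)$ of one bump function, supported in $|t-m\eps|<\eps$, with $\sum\zeta_m^2=1$. Put
\[
\iota(t)=\Bigl(\sum_{m\text{ even}}\zeta_m(t)\iota_m,\ \sum_{m\text{ odd}}\zeta_m(t)\iota_m\Bigr)\colon\C^{2N'}\to\hh ,
\]
acting on the left. Then $\iota\iota^*=\sum\zeta_m^2J_m$. Since $\tPi_0$ is Lipschitz in $t$, \eqref{coef} gives $\|(1-\iota\iota^*)\tPi_\lambda\|\le C\eps^{1/2}$. The $\tPi_\lambda$ decay rapidly, so $\|(1-\iota\iota^*)\tPi\|<1$ for small $\eps$. By Lemma \ref{smooth},
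\[
Y=\iota^*\tPi\,(1-\tPi+\tPi\iota\iota^*\tPi)^{-1/2}
\]
is a series of the same kind as the elements of $A(\hh)$, and $Y^*Y=\tPi$. Put $\Pi=YY^*\in M_{2N'}(A)$ and $\nabla_\mu=Y(\p_\mu+i\xi_\mu)Y^*$. By \eqref{j}, the map $Yj^*$ identifies $\ker\hat D^*$, $W$ and $\hat Pk_\mu\hat P$ with the corresponding data of $(\Pi A^{2N'},\nabla)$.

\emph{Curvature.} From $(1-\hat P)k_\nu\hat P=-i\hat D\hat G\bar e_\nu\hat P$ we find that the curvature is $\hat P\hat G(e_\mu\bar e_\nu-e_\nu\bar e_\mu)\hat P$, which is ASD. The operator $\tilde t\hat G^{1/2}$ is bounded by Lemma \ref{coercive}. The commutators $[\tilde t,\hat P]=-[\vartheta(\xi),\hat P]$ and $[t_L,Y]$ are also bounded. Hence $t_LF_{\mu\nu}$ and $t_LF_{\mu\nu}t_L$ are bounded. The zeroth coefficient of $t_LF_{\mu\nu}F_{\mu\nu}^*t_L$ then shows that $\sum_\lambda|(F_{\mu\nu})_\lambda(t)|^2\le C/(1+t^2)$. So the energy is finite.
\end{proof}

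\begin{proposition}\label{inversion}
The inverse transform of $F$ has no flat factor, and its Nahm transform is $F$. An instanton without flat factor is the inverse transform of its Nahm transform.
\end{proposition}

\begin{proof}
Let $(\HH,p)$ be the quadruple of Proposition \ref{inverse}. Apply Theorem \ref{recip} to $\hat p$, whose singular set is empty. The fibre at $x$ is $e^{ik\cdot x}\HH$. For $f\in C_c^\infty(\R^4,\HH^1)$, the section $e^{ik\cdot x}f$ has covariant derivative $e^{ik\cdot x}(\p_\mu+ip_\mu)f$. These sections suffice as test sections, since they include $\zeta(x)\hat P_xv$ for $\zeta\in C_c^\infty$ and $v$ compactly supported in $k$.

So the space $\KK$ for $\hat p$ consists of the $e^{ik\cdot x}\psi(x)$ with $\psi\in L^2$ and $(\p_\mu+ip_\mu)\psi\,e_\mu=0$ weakly. Write $\psi(x)=(2\pi)^{-2}\int e^{-il\cdot x}\tilde\psi(l)\,dl$. After the symplectic identification, the equation becomes $D_l^*\tilde\psi(l)=0$ for almost every $l$. Theorem \ref{recip} thus gives a unitary map
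\[
\hat V\colon L^2(\Omega,F)\to\int^\oplus_{\R^4}\ker D_l^*\,dl .
\]

On the part of $\HH$ generated by a flat factor, $D_l^*$ has constant coefficients and no kernel. So the columns of every $\psi(x)$ are orthogonal to that part, for almost all $x$ and by continuity for $x=0$. They span a dense subspace of $\HH$, so there is no flat factor.

By construction $\hat V$ commutes with $W$. It also carries multiplication by $e^{ik\cdot a}$ to multiplication by $e^{il\cdot a}$, because both amount to translating $\psi$ by $a$. So $\hat V$ is a measurable field of unitary maps $F_l\to\ker D_l^*$. Apply \eqref{inter} to smooth $\tilde\psi$ compactly supported away from the singular lines of both bundles. As $x_\mu$ acts by $-i\p/\p l_\mu$, it says that the field is weakly parallel. It is therefore a smooth isomorphism of connections commuting with $W$, that is, an isomorphism of monopoles.

Now let $E$ be an instanton without flat factor, and let $E'$ be the inverse transform of its Nahm transform. Proposition \ref{direct} and Theorem \ref{recip} give a unitary map $V$ between their spaces of $L^2$ sections. It commutes with $W$. Extend $V$ by zero, and extend the connections to $\p+b$ and $\p+b'$ on free modules. Then \eqref{inter} says that $[\p_\mu,V]=Vb_\mu-b'_\mu V$. All iterated commutators are therefore bounded. By Lemma \ref{smooth}, $V$ is a matrix over $A$, and it is an isomorphism $E\to E'$.
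\end{proof}

\subsection{Limits and weights}

Let $E$ be an instanton without flat factor and $F$ its Nahm transform. We describe $E$ as in Proposition \ref{inverse}. Since $\MM(b)=V^*bV$ and $V$ commutes with $t$, we have $\rho=\hat\rho\,dt\,d\xi$.

\begin{proposition}\label{weights}
The instanton $E$ has limits $\DD^\pm=\sum_zn_z^\pm[z]$, where $n_z^\pm=\sum_i\max(\pm w_{z,i},0)$.
\end{proposition}

\begin{proof}
\emph{The limits exist.} We treat $t\to+\infty$. By Lemma \ref{density}, $\|b\hat P(t)\|_{HS}\to0$ if $b\in C_c(\R^3)$ vanishes on $Z$. For smooth $b$ we have $(1-\hat P)b\hat P=\hat D\hat G[\hat D^*,b]\hat P$. So $\|[b,\hat P(t)]\|_{HS}\to0$ if $b\in C_c^\infty$ is locally constant near $Z$.

At each representative $z$ chosen with $\beta$, take a small bump function $b_z$ equal to one near $z$. The operator $K_z=b_z\hat P(t)b_z$ satisfies $0\le K_z\le1$, and $\Tr(K_z-K_z^2)\to0$ by the above. Let $J_z(t)$ be its spectral projection for $(\frac12,\infty)$. For large $t$ it is smooth with bounded derivatives and has constant rank, which we call $n_z^+$. Moreover $K_z-J_z\to0$ in trace norm. In particular $\rho_+=n_z^+\delta_z$ near $z$.

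The same two facts give $\tPi_0-\sum J_z\to0$. Then \eqref{coef} shows that $\tPi_\lambda\to0$ for $\lambda\ne0$, so $\tPi\equiv\sum J_z$. Also $(\xi_j-z_j)J_z\to0$. Choose orthonormal frames $u_a(t)$ of the ranges of the $J_z$ with $J_zu_a'=0$, and cut them off away from $+\infty$. The sections $s_a=Yu_a$ satisfy \eqref{limit}, with $z$ occurring $n_z^+$ times.

\emph{The multiplicities.} Let $t_\pm=\max(\pm t,0)$ and, for $\xi$ near $z$, put $X_\pm=2rP_\xi t_\pm P_\xi\ge0$. We have $\Tr t_+P_\xi=I_++O(1)$. The function $g*\rho_0$ is locally bounded by Lemma \ref{density}. So \eqref{Iplus} and its analogue at $-\infty$ give
\[
\Tr X_\pm=n_z^\pm+O(r)
\]
for almost all $\xi$. Moreover $X_+-X_-=2r(\Phi+\vartheta)$.

We claim that $X_+X_-\to0$ as $\xi\to z$. Let $1_\pm$ be the indicator functions of $\pm t>0$. From $(1-P)t_\pm P=\mp iDG1_\pm P$ and $t_+t_-=0$ we get $\|X_+X_-\|\le4r^2\|1_+G_\xi1_-\|$. Let $u=G_\xi1_-f$ with $\|f\|=1$. Lemma \ref{slice} gives $\|u(0)\|^2\le Cq_\xi(u)\le C\alpha^{-2}$.

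For $t>0$ we have $\Delta_\xi u=0$. So $\|u(t)\|^2$ is convex there and, being integrable, is non-increasing. With $\zeta=\min(\alpha t_+,1)$,
\[
\alpha^2\|\zeta u\|^2\le q_\xi(\zeta u)=\|\zeta'u\|^2\le\alpha\|u(0)\|^2 .
\]
Hence $\|1_+u\|^2\le2\alpha^{-1}\|u(0)\|^2\le C\alpha^{-3}$. Theorem \ref{gap} now gives $\|X_+X_-\|=O(r^{1/2})$.

Along a suitable sequence $\xi\to z$, in unitary frames, the $X_\pm$ converge to non-negative matrices with product zero and traces $n_z^\pm$. These are the positive and negative parts of their difference, whose eigenvalues are the $w_{z,i}$.
\end{proof}

Propositions \ref{direct}--\ref{weights} together prove the main result.

\begin{theorem}\label{main}
For every lattice $\Lambda$ and every skew form $\theta$, the Nahm transform and the inverse transform are mutually inverse bijections between the isomorphism classes of:
\begin{itemize}
\item finite energy instantons $(E,\nabla)$ over $A_\theta$ without flat factor;
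\item $\theta$-monopoles $(F,\nabla,\Phi)$ on $T^*$ without flat factor.
\end{itemize}
The charge of $E$ equals the rank of $F$, and so is an integer. The curvature of $E$ decays quadratically, in the sense that $t_LF_{\mu\nu}t_L$ is bounded. The instanton has flat limits at both ends, and the multiplicity of $z$ in the limit at $\pm\infty$ is $\sum_i\max(\pm w_{z,i},0)$.
\end{theorem}

\section{Moduli}\label{moduli}

Equation \eqref{bog} involves only the self-dual part of $\theta$. Up to flat factors, the same is then true of the set of instantons over $A_\theta$, in agreement with Seiberg and Witten \cite{SW}. Composing Theorem \ref{main} with the correspondence of \cite{M} classifies these instantons by twisted difference modules. The results below need only abelian monopoles.

\subsection{Charge one}

Put $b_\theta=\vol(T^*)B/2\pi\in\R^3$. The algebra $A$ is commutative exactly when $\vartheta=0$ and $b_\theta\in\Lambda$, because $\theta(\lambda,\lambda')=B\cdot(\lambda\times\lambda')$ when $\vartheta=0$.

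A monopole of rank one with weights $w_z$ has $\p^2\Phi=-2\pi\sum w_z\delta_z$. This equation is solvable exactly when $\sum w_z=0$, and then $\Phi$ is unique up to a constant. The connection exists exactly when the vector field $(d\Phi-B)/2\pi$ has integer flux through closed surfaces avoiding the singular points. Subtract from this field the current of an integral chain with boundary $\sum w_z[z]$. The result is a cycle, whose class in $H_1(T^*,\R)=\R^3$ is $-b_\theta-\sum w_zz$ modulo $\Lambda$. So the condition is $\sum w_zz+b_\theta\in\Lambda$, and the connection is unique up to a flat line bundle.

Apply this to the determinant of the Nahm transform, noting that flat factors contribute equally to both limits. The limits $\DD^\pm=\sum[z_a^\pm]$ of any instanton of charge $\kappa$ have the same degree $n$, and
\begin{equation}\label{abel}
\sum z_a^--\sum z_a^+=\kappa\,b_\theta\quad\text{in }T^* .
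\end{equation}

The group $\R\times T$ acts on $A$, and so on instantons, by translation. A translation multiplies $W$ by a character of $\Gamma$. On the monopole, it adds a constant to $\Phi$ and tensors $F$ with a flat line bundle. Theorem \ref{main} therefore gives the following.

\begin{proposition}\label{one}
Let $\DD^\pm$ be disjoint, of the same degree $n\ge1$, and satisfy \eqref{abel} with $\kappa=1$. The instantons of charge one with these limits form a single free orbit of $\R\times T$.
\end{proposition}

\subsection{Higher charge}

On the ordinary cylinder, \eqref{abel} does not guarantee existence: see \cite[Section 6]{CH2} for charge one and equal limits. The deformation removes every such exception.

\begin{theorem}
Suppose that $A_\theta$ is not commutative. Let $\DD^\pm$ have the same degree $n\ge1$, and let $\kappa\ge1$ be an integer. An instanton of charge $\kappa$ with limits $\DD^\pm$, possibly with flat factors, exists if and only if \eqref{abel} holds.
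\end{theorem}

\begin{proof}
Assume \eqref{abel}. For a sublattice $\Lambda'\subset\Lambda$ of index $\kappa$, the vector $b_\theta$ of $\R^3/\Lambda'$ is $\kappa$ times that of $T^*$. The direct image of a singular rank one monopole on $\R^3/\Lambda'$ is a monopole of rank $\kappa$ on $T^*$. It has no flat factor, since over $\Omega$ it is a sum of non-flat line bundles.

If $\DD^+\ne\DD^-$, remove their common part and lift the remaining points to $\R^3/\Lambda'$. Adjust one lift so that \eqref{abel} holds modulo $\Lambda'$. Take the inverse transform of the resulting direct image, and restore the common part by flat factors.

If $\DD^+=\DD^-$, then $\kappa b_\theta\in\Lambda$. Suppose first that $b_\theta\notin\Lambda$. Some coordinate of $\kappa b_\theta$ in a basis of $\Lambda$ is not divisible by $\kappa$, so we can choose $\Lambda'$ not containing $\kappa b_\theta$. Use weight $1$ at a lift $z$ of a point of $\DD^+$, and weight $-1$ at $z+\kappa b_\theta$. Then add flat factors for the other points.

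Suppose finally that $b_\theta\in\Lambda$. Then $\vartheta\ne0$, and there is a smooth rank one monopole, necessarily without flat factor. Its inverse transform has charge one and zero limits. Add $\kappa$ copies of it to the flat instanton with limits $\DD^\pm$.
\end{proof}

\subsection{Ordinary instantons with 't~Hooft flux}

Let $T_0$ be a flat three-torus. Consider finite energy $\PU(N)$ instantons on $\R\times T_0$ whose flux in $H^2(T_0,\Z/N)$ has order $q$. Lift the flux to an integral class $c$. Each instanton lifts to a unitary connection on a bundle $E_0$ of rank $N$ whose central curvature is the constant form $-2\pi ic/N$. The lift is unique up to a flat line bundle. Let $8\pi^2\kappa_0$ be the squared $L^2$ norm of the trace-free curvature.

We cancel the flux by an auxiliary bundle, as in \cite{GA}. In suitable lattice coordinates, $c/N=(a/q)\,dy_1\wedge dy_2$ with $a$ prime to $q$. The clock and shift matrices give a bundle $E_c$ of rank $q$ on $T_0$ with curvature $-2\pi ic/N$. Its endomorphism bundle is a sum of $q^2$ distinct flat line bundles. It therefore has a basis of unitary sections $U_\lambda$ with $\nabla U_\lambda=i\lambda U_\lambda$. Here $\lambda$ runs over a lattice $\Lambda$ containing the dual lattice of $T_0$ with index $q^2$.

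Normalising the phases of the $U_\lambda$ identifies $C_b^\infty(\R\times T_0,\operatorname{End}E_c)$ with $A_\theta$, for some $\theta$ with $\vartheta=0$. The assignment
\[
E_0\mapsto E=C_b^\infty(\operatorname{Hom}(E_c,E_0))
\]
is an equivalence between the lifted connections and the instantons over $A_\theta$ with limits of degree $N/q$. Its inverse takes $\Pi$ to its image in a sum of copies of $E_c$, and the required bounds again follow from \cite{U}. Since $\vol(T)=q^2\vol(T_0)$ and $U_0$ has trace $q$, the charge of $E$ is $q\kappa_0$. Flat factors correspond to projectively flat summands of $E_0$.

\begin{corollary}
The lifted instantons of charge $\kappa_0$ without projectively flat summand correspond bijectively to the $\theta$-monopoles of rank $q\kappa_0$ on $\R^3/\Lambda$, without flat factor, whose positive weights sum to $N/q$.

If the flux has order $N\ge2$, there is exactly one $\PU(N)$ instanton of charge $1/N$ on $\R\times T_0$ with that flux, up to isomorphism and translation.
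\end{corollary}

\begin{proof}
The first statement is Theorem \ref{main}. In the second, $n=\kappa=1$. Since $A_\theta$ is not commutative, $b_\theta\notin\Lambda$, and so \eqref{abel} makes $z^-=z^++b_\theta$ distinct from $z^+$. Tensoring $E_0$ with a flat line bundle moves $z^+$ to the origin. Proposition \ref{one} now gives existence, and uniqueness up to translation of $E$. A translate of $E_c$ differs from $E_c$ by a flat line bundle. So translating $E$ amounts to translating the $\PU(N)$ connection.
\end{proof}

For $N=2$ this agrees with the numerical findings described in \cite{GGPB}. For general $N$, the instantons of charge $1/N$ on the cylinder appear in Kronheimer's work on higher rank invariants \cite{K2}.

\appendix
\section{Summary of notation}

\begin{itemize}
\item $t$ is the coordinate along the cylinder, $k=(k_0,\xi)$ the dual coordinate, and $r$ the truncated distance to $Z$.
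\item $\theta$ is the deformation parameter, $B$ its self-dual part, and $\vartheta$ its mixed space-time part. $W$ is the projective action of $\Gamma=\R\times\Lambda$.
\item $D$, $G$, $P$ and $\alpha$ are the Dirac operator, Green operator, zero mode projection and gap of a quadruple. Hats refer to the quadruple of the monopole.
\item $\MM$ is the resolution of the identity of Lemma \ref{povm}, and $\rho$ is its trace density.
\item $\kappa$ is the charge of $E$, $\DD^\pm$ are its limits, and $w_{z,i}$ are the weights of $F$.
\end{itemize}

\end{document}
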